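\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\Sig}{\overline{\Sigma}^{*}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\title[Duality via liaison]{Duality for Key Varieties of $\mQ$-Fano 3-folds via Liaison}
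\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi attached a dual variety to each of five classes of prime
$\mQ$-Fano 3-folds with only $1/2(1,1,1)$-singularities. He proved that
the curve, or the cubic 3-fold, at the end of the associated link is
recovered from it by taking a linear section. We give a short proof of
this theorem which does not use the embedding into key varieties. In four
classes the curve is a complete intersection or is linked to a twisted
cubic, and this yields a presentation of its canonical sheaf from which
the theorem can be read off. The fifth class needs only the equations of
a twisted cubic.
\end{abstract}

\maketitle
{\small\tableofcontents}

2020 \textit{Mathematics subject classification}: 14J45, 14E30, 14M06.

\section{\textbf{Introduction}}

\subsection{Background}

The ground field is $\mC$, and $\mP(\sE)$ denotes the bundle of lines in
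a vector bundle $\sE$. A \textit{$\mQ$-Fano 3-fold} is a projective 3-fold
$X$ with terminal singularities and ample $-K_X$. It is \textit{prime} if
every $\mQ$-Cartier Weil divisor is numerically an integral multiple of
$-K_X$. Its \textit{genus} is $g:=h^0(-K_X)-2$.

\subsection{Key varieties and their duals}

By work of Mukai, a smooth prime Fano 3-fold of genus 9 is a linear
section of a homogeneous variety, and the curve of genus 3 produced by
the double projection from a line is a linear section of the projectively
dual variety (see \cite[Sect.~1.2]{Tak3} for the history). Takagi found an
analogue for five classes of singular prime $\mQ$-Fano 3-folds. In
\cite{Tak2} he embedded them as linear sections into \textit{key
varieties}, and in \cite{Tak3} he established the dual statement. Our
purpose is to give a simpler proof of the latter.

\subsection{The five classes and their links}

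In each class, the singularities of $X$ are two $1/2(1,1,1)$-points if
$g=4$, and one such point otherwise. The 3-fold $X$ comes with a
\textit{basic diagram} (\cite{Tak1}, and \cite{Tak2} for $g=4$)
\begin{equation}\label{eq:basic}
X\xleftarrow{\ f\ }Y\dashrightarrow Y'\xrightarrow{\ f'\ }X'.
\end{equation}
Here $f$ blows up the singular points, the middle map is a flop, and $f'$
blows up a smooth curve $C\subset X'$. The data are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Class & $X'$ & $\deg C$ & $g(C)$\\
\hline\hline
$g=4$ & $B_6\subset\mP^7$ & $14$ & $8$\\ \hline
$g=5$ & $\mP^3$ & $9$ & $9$\\ \hline
$g=6$, $\mathtt{Q}$-type & $Q^3\subset\mP^4$ & $9$ & $6$\\ \hline
$g=6$, $\mathtt{C}$-type & $B_3\subset\mP^4$ & $3$ & $0$\\ \hline
$g=8$ & $B_5\subset\mP^6$ & $7$ & $2$\\ \hline
\end{tabular}
\end{center}
The 3-folds $Q^3$, $B_5$ and $B_6$ are smooth linear sections of
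$\rG(2,4)$, $\rG(2,5)$ and $\mP^2\times\mP^2$ respectively, and $B_3$ is
a smooth cubic.

\subsection{Main result}

To each class Takagi assigns the following vector bundle $\sE$ on a
smooth variety $S$.
\begin{center}
Table 1\quad
\begin{tabular}{|c|c|c|}
\hline
Class & $S$ & $\sE$\\
\hline\hline
$g=4$ & $B_6$ & $\sO(-h_1)\oplus\sO(-h_2)\oplus\sM$\\ \hline
$g=5$ & $\mP^3$ & $\sO(-1)\oplus\sM^{\oplus3}$\\ \hline
$g=6$, $\mathtt{Q}$-type & $Q^3$ & $\sU\oplus\sO(-1)\oplus\sM$\\ \hline
$g=6$, $\mathtt{C}$-type & $\widehat{A}_{\mathtt C}$ &
 $a^*\sO(-1)\oplus b^*\Omega^1_{\mP^4}(1)$\\ \hline
$g=8$ & $B_5$ & $\sU\oplus\sO(-1)$\\ \hline
\end{tabular}
\end{center}
\begin{itemize}
\item $\sM$ is the restriction of $\Omega^1(1)$ from the ambient
projective space, that is, the kernel of
$H^0(\sO_S(1))\otimes\sO_S\to\sO_S(1)$.
\item $\sU$ is the restriction of the universal subbundle of the
Grassmannian.
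\item $h_1,h_2$ are the hyperplane classes of the two factors of
$\mP^2\times\mP^2$.
\item $b\colon\widehat{A}_{\mathtt C}\to\mP^4$ is the blow-up along a
twisted cubic $\gamma$, and $a\colon\widehat{A}_{\mathtt C}\to\mP^7$ is
given by the quadrics through $\gamma$. By \cite[Sect.~10]{Fuj}, $a$ is
the blow-up of the quintic del Pezzo 4-fold along a plane, which is the
description used in \cite{Tak3}.
\end{itemize}
Put $V^*:=H^0(S,\sE^*)$ and let $\sE^\perp$ be the kernel of the
surjection $V^*\otimes\sO_S\to\sE^*$. Thus
\begin{equation}\label{eq:incidence}
\mP(\sE^\perp)=\{(x,[\lambda])\in S\times\mP(V^*)\mid\lambda(x)=0\}.
\end{equation}
Let $\sigma\colon\mP(\sE^\perp)\to S$ and
$\psi\colon\mP(\sE^\perp)\to\mP(V^*)$ be the projections. The
\textit{dual variety} $\Sig$ is the image of $\psi$. A \textit{linear
section} of $\Sig$ is a scheme-theoretic intersection with a linear
subspace, of the expected dimension.

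\begin{thm}[{\cite[Thm.~1.2]{Tak3}}]\label{thm:main}
Let $X$ be any member of one of the five classes.

\noindent $(1)$ For genus $6$ and $\mathtt{C}$-type, $\Sig$ is a cubic
hypersurface in $\mP^{12}$, and $X'$ is a linear section of it.

\noindent $(2)$ For genus $8$, we have $\Sig=\mP(V^*)\simeq\mP^{11}$, and
$\psi$ is generically finite of degree $2$ with a sextic branch
hypersurface. Over a suitable line, $\psi$ restricts to the canonical map
of $C$.

\noindent $(3)$ For the remaining three classes, the canonical map embeds
$C$ as a linear section of $\Sig$.
\end{thm}

\subsection{Method and earlier work}

The proof in \cite{Tak3} starts from the fact that $Y'$ is a linear
section of $\mP(\sE)$, which is taken from the proof of the embedding
theorem in \cite{Tak2}. It passes to the orthogonal linear section, in the
sense of Kuznetsov's linear duality \cite[Sect.~8]{Ku}. It then studies
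$\psi$ class by class, through its degree, its exceptional locus and the
canonical class of its image.

We use only the diagram \eqref{eq:basic}, which is needed to state the
theorem. Apart from the $\mathtt{C}$-type, we show that $C$ is a complete
intersection, or is residual in one to a twisted cubic. Adding the two
equations of the complete intersection to the syzygies of the twisted
cubic gives an exact sequence
\begin{equation}\label{eq:pres}
\sE\xrightarrow{\ \alpha\ }H^0(\omega_C)\otimes\sO_S
\xrightarrow{\ \mathrm{ev}\ }\omega_C\longrightarrow0 .
\end{equation}
This says that the canonical map of $C$ is the restriction of $\psi$ over
a linear subspace, and it is enough to examine $\psi$ near that subspace.
In particular, the numbers $2$ and $6$ in (2) are read off from $C$. The
input from \cite{Tak2} for these four classes becomes a consequence
(Remark \ref{rem:orth}).

Several ingredients are not new. The description of a canonical sheaf by
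a residual curve is the basic fact of liaison \cite{PS}. Lemma
\ref{lem:class} is the usual numerical computation for a link, as in
\cite{Take,Tak1}. The determinantal description of twisted cubics on
$B_5$ is due to Sanna \cite[Prop.~2.46, Rem.~2.47]{Sa}; we include an
argument which also covers $Q^3$. Curves of genus 8 which are complete
intersections in $\mP^2\times\mP^2$ are studied in \cite{IM}. The
equation \eqref{eq:cubic} and the first case in the proof of Lemma
\ref{lem:fiber} appear in \cite[Props.~3.1, 4.1, 6.1]{Tak3}.

\vspace{5pt}
\noindent\textbf{Notation and Conventions}
\begin{itemize}
\item \textit{Degrees}: A Cohen--Macaulay curve has no embedded points.
So if it contains a reduced curve of the same degree, the two are equal.
\item \textit{Hilbert--Burch theorem} \cite[Thm.~20.15]{Ei}: Let
$\sR\to\sP$ be a map of bundles of ranks 2 and 3 on a smooth 3-fold,
whose $2\times2$ minors define a scheme $\Delta$ of dimension 1. Then
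$\Delta$ is a Cohen--Macaulay curve, and the map is injective with
cokernel $\sI_\Delta\otimes\det\sP\otimes\det\sR^*$. In particular
$[\Delta]=c_2(\sP-\sR)$.
\item \textit{Borel--Weil theorem} \cite{Bo}: The space of sections of an
irreducible homogeneous bundle on a rational homogeneous variety is zero
or an irreducible representation.
\end{itemize}

\section{\textbf{Duality and liaison}}

In this section we exclude the $\mathtt{C}$-type, so that $S=X'$ and
$\rank\sE=g(C)+1$. Let $h$ be the hyperplane class of $S$ and write
$-K_S=(k+1)h$. Thus $k=1,3,2,1$ for $g=4,5,6,8$ respectively.

\subsection{Generalities on presentations}

\begin{lem}\label{lem:dual}
Suppose that an exact sequence \eqref{eq:pres} exists. Then there is a
subspace $\Lambda\subset V^*$ of dimension $g(C)$ such that $\sigma$ maps
the scheme $\psi^{-1}(\mP(\Lambda))$ isomorphically onto $C$, and the
resulting morphism $C\to\mP(\Lambda)$ is the canonical map.
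\end{lem}

\begin{proof}
Put $W:=H^0(\omega_C)$. The transpose of $\alpha$ gives a map
$W^*\to V^*$. It is injective, since a nonzero element of the kernel
would induce a surjection from the torsion sheaf $\omega_C$ onto $\sO_S$.
Let $\Lambda$ be its image. By \eqref{eq:incidence},
$\psi^{-1}(\mP(\Lambda))$ is the subscheme of
$S\times\mP(W^*)=\Proj\Sym(W\otimes\sO_S)$ defined by the image of
$\alpha$. Hence it is $\Proj\Sym\omega_C=C$, and its map to $\mP(W^*)$ is
given by $W\otimes\sO_C\to\omega_C$.
\end{proof}

\subsection{The basic diagram and the residual curve}

Put $A:=-K_Y$. Let $E_i\simeq\mP^2$ be the exceptional divisors of $f$,
so that $A|_{E_i}=\sO(1)$ and $E_i|_{E_i}=\sO(-2)$. We write $E=E_1$ if
$g\ne4$. We identify $\Pic Y$ with $\Pic Y'$ by the flop and omit
$f'^*$ from the notation.

\begin{lem}\label{lem:class}
If $g\neq4$, then $E\sim A-h$. If $g=4$, then $E_i\sim A-h_i$ for
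$i=1,2$, after renumbering.
\end{lem}

\begin{proof}
The form $(D,D'):=A\cdot D\cdot D'$ is the same on $Y$ and $Y'$. Indeed,
a multiple of $A$ comes from the base of the flop, where it can be moved
off the images of the flopping curves. On $Y'$, for $D\in\Pic S$, the
blow-up formulas give
\begin{gather*}
n:=(A,A)=-K_S^3+2K_S\cdot C+2g(C)-2=2g-2,\\
(A,D)=K_S^2\cdot D-D\cdot C,\qquad (D,D)=-K_S\cdot D^2 .
\end{gather*}
As $X$ is $\mQ$-factorial and prime, on $Y$ we have
$D\equiv xA-\sum y_iE_i$ with $x\in\mZ$ and $y_i\in\mQ$. With
$y:=\sum y_i$, this gives
\[
(A,D)=nx-y,\qquad (A,D)^2-n(D,D)=y^2+2n\textstyle\sum y_i^2 .
\]

Let $g\ne4$ and $D=h$. Then $(A,h)=n-1$ and $(h,h)=n-4$. The second
equation gives $y=\pm1$, and then the first gives $x=y=1$.

Let $g=4$ and $D=h_i$. Then $(h_i,h_i)=2$, and the integers
$e_i:=(A,h_i)=12-h_i\cdot C$ satisfy $e_i\ge-2$ and $e_1+e_2=10$. The
equations read
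\[
e_i=6x-y,\qquad e_i^2-12=7y^2+6(y_1-y_2)^2 .
\]
If $e_i\le4$, the second forces $e_i=4$ and $|y|<1$, contradicting the
first. So $e_1=e_2=5$, whence $x=y=1$ and $\{y_1,y_2\}=\{0,1\}$. Thus the
distinct classes $h_1,h_2$ are $A-E_1,A-E_2$ in some order.

Finally, numerical and linear equivalence agree on the smooth rational
3-fold $Y$.
\end{proof}

\begin{lem}\label{lem:link}
There is a complete intersection curve $Z=T_1\cap T_2\subset S$ with
$Z=C\cup\Gamma$ as schemes, where
\begin{itemize}
\item if $g=4$, then $T_i\sim2h-h_i$ and $\Gamma=\emptyset$;
\item if $g\ne4$, then $T_1\sim kh$, $T_2\sim(k+1)h$, and $\Gamma$ is a
smooth rational cubic curve.
\end{itemize}
In both cases there is an exact sequence
\begin{equation}\label{eq:link}
0\to\sI_Z(k)\to\sI_\Gamma(k)\to\omega_C\to0 .
\end{equation}
\end{lem}

\begin{proof}
Let $g=4$. By Lemma \ref{lem:class}, the transforms $T_i\subset S$ of the
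$E_i$ are distinct prime divisors of the stated classes containing $C$.
Since $T_1\cdot T_2\cdot h=14$, we have $Z=C$.

Let $g\neq4$. In the same way, the transform $T_1$ of $E$ is a prime
divisor in $|kh|$ containing $C$. No flopping curve lies in $E$, because
$A|_E$ is ample. So a general line $l\subset E$ misses the flopping
curves, and maps birationally onto a curve $\Gamma\subset T_1$ of degree
$(A-E)\cdot l=3$. We have $h^0(A)=h^0(-K_X)=g+2$, hence
\[
h^0(\sI_l(A))\ge g>g-1=h^0(\sO_S(1))=h^0(A-E).
\]
Thus some member of $|A|$ contains $l$ but not $E$. Its transform
$T_2\in|-K_S|$ contains $C\cup\Gamma$ but not $T_1$. Since
$k(k+1)h^3=\deg C+3$, we get $Z=C\cup\Gamma$.

In both cases $\omega_Z=\sO_Z(k)$ by adjunction. As $Z$ is reduced, the
annihilator of $\sI_C/\sI_Z$ in $\sO_Z$ is $\sI_\Gamma/\sI_Z$. Therefore
$\omega_C=\mathcal{H}om(\sO_C,\omega_Z)=(\sI_\Gamma/\sI_Z)(k)$, which is
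\eqref{eq:link}. For $g\ne4$ it follows that
\[
g(C)-1=\chi(\omega_Z)-\chi(\sO_\Gamma(k))
=\tfrac{k}{2}(\deg C+3)-3k-\chi(\sO_\Gamma).
\]
In each of the three cases this gives $\chi(\sO_\Gamma)=1$, so the
integral curve $\Gamma$ is isomorphic to $\mP^1$.
\end{proof}

\begin{lem}\label{lem:cubic}
There is an exact sequence $0\to\sR\to\sP\to\sI_\Gamma(k)\to0$ with the
following terms, and $H^1(\sR(j))=0$ for all $j$.
\[
\begin{array}{|c||c|c|c|c|}
\hline
g & 4 & 5 & 6 & 8\\ \hline
\sR & 0 & \sO^{\oplus2} & \sU & \sU\\ \hline
\sP & \sO(1) & \sO(1)^{\oplus3} & \sO^{\oplus2}\oplus\sO(1) & \sO^{\oplus3}\\
\hline
\end{array}
\]
\end{lem}

\begin{proof}
For $g=4$ this is trivial, and for $g=5$ it is the usual resolution of a
twisted cubic. Let $S=Q^3$ (resp.\ $B_5$), so that
$\sP=\sO^{\oplus2}\oplus\sO(k-1)$. A general section of $\sU^*=\sU(1)$
coming from the Grassmannian vanishes on a line (resp.\ a smooth conic)
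$c$, and gives
\[
0\to\sO_S\to\sU^*\to\sI_c(1)\to0 .
\]
Hence $H^0(\sU)=0$ and $H^1(\sU(j))=0$ for all $j$. Moreover
$h^0(\sU^*)=4$ (resp.\ $5$) and $h^0(\sU^*(k-1))=16$ (resp.\ $5$).

The bundle $\sU^*|_\Gamma$ has degree 3 on $\mP^1$, so it has a quotient
line bundle $\sL$ of degree at most 1. Choose independent
$s_1,s_2\in H^0(\sU^*)$ with zero image in $\sL$. Choose
$s_3\in H^0(\sU^*(k-1))$ with zero image in $\sL\otimes\sO_S(k-1)$ and not
of the form $u_1s_1+u_2s_2$ with $u_i\in H^0(\sO_S(k-1))$. This is
possible because $16-5>10$ (resp.\ $5-2>2$). The scheme $\Delta$ defined
by the minors $s_i\wedge s_j$ of $(s_1,s_2,s_3)\colon\sU\to\sP$ contains
$\Gamma$.

We claim that $\dim\Delta=1$. Since $\Pic S=\mZ h$ and $H^0(\sU)=0$, the
section $s_1$ vanishes on no divisor. So $s_1\wedge s_2\ne0$, as
otherwise $s_2/s_1$ would be a function without poles, hence a constant.
The divisor of $s_1\wedge s_2$ lies in $|h|$ and is therefore prime. If it
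were contained in $\Delta$, then $s_1\wedge s_2$ would divide the other two
minors, and Cramer's rule would give $s_3=u_1s_1+u_2s_2$. This proves the
claim.

The Hilbert--Burch theorem now gives the required sequence for $\Delta$,
and
\[
\deg\Delta=h\cdot c_2(\sP-\sU)=kh^3-\deg c=3 .
\]
Hence $\Delta=\Gamma$.
\end{proof}

\subsection{The curve $C$ as a linear section of $\mP(\sE^\perp)$}

\begin{thm}\label{thm:pres}
There is an exact sequence \eqref{eq:pres}. In particular, the conclusion
of Lemma \ref{lem:dual} holds.
\end{thm}

\begin{proof}
The Koszul complex of $Z$ is $0\to\omega_S\to\sN\to\sI_Z(k)\to0$, where
$\sN=\sO(-h_1)\oplus\sO(-h_2)$ if $g=4$, and $\sN=\sO\oplus\sO(-1)$
otherwise. Since $\Ext^1(\sN,\sR)=0$, the map $\sN\to\sI_\Gamma(k)$ lifts
to $\sP$. By \eqref{eq:link} we obtain an exact sequence
\[
\sR\oplus\sN\to\sP\to\omega_C\to0 .
\]
As $H^1(\sN)=H^2(\omega_S)=0$, we have $H^1(\sI_Z(k))=0$. Together with
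$H^1(\sR)=0$, this shows that $H^0(\sP)\to H^0(\omega_C)$ is surjective.

Let $m$ be the number of summands $\sO(1)$ of $\sP$. The evaluation map
$H^0(\sP)\otimes\sO_S\to\sP$ is surjective with kernel $\sM^{\oplus m}$.
We claim that $\sR\oplus\sN\to\sP$ lifts through it. For $g=8$ we have
$m=0$ and there is nothing to prove. Otherwise $S$ is homogeneous, and
each summand $\sG=\sO,\sO(1),\sO(h_i),\sU^*$ of $(\sR\oplus\sN)^*$ is an
irreducible homogeneous bundle. The multiplication
$H^0(\sG)\otimes H^0(\sO(1))\to H^0(\sG(1))$ is nonzero and equivariant,
so it is surjective by the Borel--Weil theorem. The claim follows, and we
get an exact sequence
\[
\sR\oplus\sN\oplus\sM^{\oplus m}\to H^0(\sP)\otimes\sO_S\to\omega_C\to0 .
\]
It stays exact when $H^0(\sP)$ is replaced by its quotient
$H^0(\omega_C)$. The trivial summands of the left term then map to zero,
because $\mathrm{ev}$ is injective on global sections. Deleting them
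leaves exactly the bundle $\sE$ of Table 1.
\end{proof}

\begin{rem}\label{rem:orth}
Although we shall not need it, the linear section of $\mP(\sE)$
orthogonal to $C$ is $Y'$, as in \cite[Thm.~2.3]{Tak3}. Indeed,
$\ker\alpha$ is reflexive of rank one, so it is the line bundle
$\det\sE=\omega_S$. Dualizing the resulting resolution of $\omega_C$ gives
\[
0\to\Lambda\otimes\sO_S\to\sE^*\to\sI_C(-K_S)\to0 .
\]
Thus $\Lambda$ cuts out $\Proj\Sym\sI_C=Y'$ in $\mP(\sE)$.
\end{rem}

\section{\textbf{$\mQ$-Fano 3-folds of genus 4, genus 5, and genus 6 and
$\mathtt{Q}$-type}}

\begin{lem}\label{lem:fiber}
In these three cases, a finite scheme-theoretic fiber of $\psi$ has length
at most one.
\end{lem}

\begin{proof}
By \eqref{eq:incidence}, the fiber over $[\lambda]$ is the zero scheme of
the section $\lambda$ of $\sE^*$. By the Euler sequence, a nonzero section
of $\sM^*$ is a vector $u\in H^0(\sO_S(1))^*$, and its zero scheme is the
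intersection of $S$ with the reduced point $[u]$. So we may assume that
all $\sM^*$-components of $\lambda$ are zero.

If $S=Q^3$ and the $\sU^*$-component is nonzero, then this component
defines $Q^3\cap\rG(2,3)$, which is a line since $Q^3$ contains no plane.
The fiber is cut out in this line by one linear equation, so it is a
reduced point if it is finite. In all other cases the fiber is defined
locally by at most two equations in a 3-fold, so it is empty if it is
finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(3)$]
Take $\Lambda$ from Theorem \ref{thm:pres}. The fibers of $\psi$ over
$\mP(\Lambda)$ are those of the canonical map of $C$. They are finite,
hence of length at most one. Since $\psi$ is proper, it is finite over a
neighborhood of $\mP(\Lambda)$, and by Nakayama's lemma it is a closed
immersion over a smaller one. Over the latter, $\psi$ is an isomorphism
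onto $\Sig$. Therefore the canonical map is an isomorphism from $C$ onto
the scheme $\Sig\cap\mP(\Lambda)$. The intersection has the expected
dimension, because
\[
\dim\Sig-1=\dim V^*-\rank\sE+1=\dim V^*-\dim\Lambda .\qedhere
\]
\end{proof}

\section{\textbf{$\mQ$-Fano 3-fold of genus 6 and $\mathtt{C}$-type}}

\begin{proof}[Proof of Theorem \ref{thm:main} $(1)$]
Let $q_1,\dots,q_8$ be a basis of the quadrics through
$\gamma\subset\mP^4$. Then $V^*=\langle q_1,\dots,q_8\rangle\oplus\mC^5$.
A section $(\sum p_iq_i,u)$ vanishes at $[y]\in\mP^4\setminus\gamma$ if
and only if $\sum p_iq_i(y)=0$ and $u\in\mC y$. Since $\mP(\sE^\perp)$ is
irreducible, $\Sig$ lies in the hypersurface
\begin{equation}\label{eq:cubic}
\Big\{\sum_{i=1}^8p_i\,q_i(u)=0\Big\}\subset\mP^{12},
\end{equation}
and it contains the nonempty open part where some $q_i(u)\ne0$. The cubic
form in \eqref{eq:cubic} is irreducible, being linear in the $p_i$ with
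coprime coefficients. Hence $\Sig$ is the cubic \eqref{eq:cubic}.

The curve $C\subset X'\subset\mP^4$ is a twisted cubic, so we may choose
coordinates with $C=\gamma$. The ideal of $\gamma$ is generated in degrees
at most 2. The equation of $X'$ is therefore $\sum\ell_i(u)q_i(u)$ for
some linear forms $\ell_i$, and the eight hyperplanes $p_i=\ell_i(u)$ cut
out $X'$ in $\Sig$.
\end{proof}

\section{\textbf{$\mQ$-Fano 3-fold of genus 8}}

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)$]
Here $\dim V^*=5+7$ and $\rank\sE=3$, so $\mP(\sE^\perp)$ and $\mP(V^*)$
are both smooth of dimension 11. By Theorem \ref{thm:pres}, the
restriction of $\psi$ over the line $\mP(\Lambda)$ is the canonical double
cover $C\to\mP^1$. In particular $\psi$ has a nonempty finite fiber, so it
is generically finite and surjective. Over a neighborhood of
$\mP(\Lambda)$ it is a finite morphism between smooth varieties of the
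same dimension, hence flat. Thus $\deg\psi=2$.

The Stein factorization of $\psi$ is then a normal double cover of
$\mP^{11}$, so it is given by $w^2=\beta$ for a form $\beta$ of even
degree. It agrees with $\psi$ over the above neighborhood. Hence $C$ is
the curve $w^2=\beta|_{\mP(\Lambda)}$. As $C$ is smooth of genus 2, the
form $\beta|_{\mP(\Lambda)}$ has exactly six zeros, all simple. The branch
hypersurface $\{\beta=0\}$ is therefore a reduced sextic.
\end{proof}

\end{document}
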